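\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pm}{\mathcal{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
Let $Q_m$ be the cyclic quiver on $m$ vertices with one framing arrow.
Chen, Eshmatov, Eshmatov and Tikaradze proved that, for generic parameters, the
group generated by the triangular symplectic automorphisms acts transitively on
each quiver variety of $Q_m$. Their argument passes through rational Cherednik
algebras. We give a short, self-contained proof by linear algebra. It also shows
that seven triangular automorphisms suffice to move any point to any other.
\end{abstract}

\title{Transitivity on cyclic quiver varieties by linear algebra}
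\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The model for our subject is a theorem of Berest and Wilson \cite{BW} on the
\emph{Calogero-Moser space} $\mathcal{C}_n$, whose points are the conjugacy
classes of pairs of $n\times n$ matrices $(X,Y)$ with $\rk([X,Y]+I_n)=1$. It says
that the transformations $(X+q(Y),Y)$ and $(X,Y+q(X))$, with $q$ a polynomial,
generate a transitive group. Bocklandt and Le Bruyn \cite[Conjecture~5.8]{BL}
proposed an analogue for the quiver varieties $\mathfrak{M}^\tau(Q,\beta)$ of any
quiver $Q$. The group in their conjecture contains the group $G_\omega$ of
automorphisms of the path algebra $\C\bar Q$ which fix the vertices and the
element $\omega=\sum_a[a,a^*]$.

We consider the quiver $Q_m$ made of an oriented $m$-cycle and one arrow from an
extra vertex $\infty$. Here $G_\omega$ has two abelian subgroups $\Psi$ and
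$\Phi$, which act by the two formulas above with $q\in z^{m-1}\C[z^m]$. Let $G_m$
be the group they generate. Our purpose is to give a simple proof of the
following result.

\begin{theorem}\label{main}
Let $m\ge1$, let $\lambda\in\C^m$ be generic, and let $\alpha\in\Z_{\ge0}^m$. Put
$\beta=(1,\alpha)$ and $\tau=(-\lambda\cdot\alpha,\lambda)$. Then $G_m$, and hence
$G_\omega$, acts transitively on $\mathfrak{M}^\tau(Q_m,\beta)$. In fact, any point
is carried to any other by an element of $\Psi\Phi\Psi\Phi\Psi\Phi\Psi$.
\end{theorem}

The transitivity is the main theorem of Chen, Eshmatov, Eshmatov and Tikaradze
\cite{CEET}, with the same hypotheses, and it confirms the conjecture for $Q_m$.
The cases $m\le2$ had been treated in \cite{CEEF}, by showing that the
Hamiltonians of certain flows generate the coordinate ring. For $m\ge3$ the only
proof we know is that of \cite{CEET}. It rests on a generating set for the
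coordinate ring, on the Etingof-Ginzburg isomorphism with the center of a
rational Cherednik algebra \cite{EG}, and on a Poisson generation theorem for that
center, proved by means of the completions of Bezrukavnikov and Etingof \cite{BE}.
We need none of these. Nor do we use smoothness, irreducibility or the symplectic
structure of the variety.

As in \cite{CEET}, the argument has two parts.

\begin{theorem}\label{equiv}
For $m\ge2$, the reflection at any vertex of the cycle is $G_m$-equivariant.
\end{theorem}

\begin{theorem}\label{CM}
Theorem~\ref{main} holds for $\alpha=(n,\dots,n)$.
\end{theorem}

Theorem~\ref{equiv} is due to \cite{CEET}; see \cite{Si} for related results on
Hamiltonian systems. Our proof is one observation: the reflection of
Crawley-Boevey and Holland \cite{CBH} subtracts a scalar from a certain operator,
whereas the generators of $G_m$ conjugate that operator.

For Theorem~\ref{CM} we follow the plan of Berest and Wilson
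\cite[Lemmas~10.1--10.3]{BW}: diagonalize one matrix, adjust the spectrum of the
other, and interpolate. The difficulty lies in the first step. For $m=1$ it is
Shiota's lemma (\cite{Sh}, \cite[Lemma~5.6]{W}), which comes from the theory of the
KP hierarchy. We obtain it for all $m$ from a single commutator identity, which
shows that a left and a right kernel vector of $X$ are paired nontrivially by some
$Y^{km-1}$ (Lemma~\ref{key}). Adding a multiple of that power to $X$ raises its
rank. This makes $X$ invertible, and for $m=1$ it proves Shiota's lemma. Once one
matrix is invertible, its generalized eigenspaces reduce the first step to the
case $m=1$. Such a decomposition is familiar from \cite{W}, and identities for
kernel vectors of Calogero-Moser matrices ($m=1$) appear in \cite{K}.

Sections~\ref{sec2} and~\ref{sec3} fix notation for the varieties and the action.
Section~\ref{sec4} proves Theorem~\ref{equiv} and reduces Theorem~\ref{main} to
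Theorem~\ref{CM}, which is proved in Section~\ref{sec5}. No result from the papers
cited above is assumed.

\section{Quiver varieties and Calogero-Moser spaces}\label{sec2}

The quiver $Q_m$ has vertices $\infty$ and $i\in\Z/m\Z$, and arrows
$a_\infty:\infty\to0$ and $a_i:i+1\to i$. A representation of its double of
dimension $(1,\alpha)$ consists of a graded space $V=\bigoplus_{i\in\Z/m\Z}V_i$
with $\dim V_i=\alpha_i$, maps
\[
X_i:V_{i+1}\to V_i,\qquad Y_i:V_i\to V_{i+1},
\]
a vector $v\in V_0$ and a covector $w\in V_0^*$. We assemble the $X_i$ and the
$Y_i$ into operators $X$ and $Y$ on $V$, of degrees $-1$ and $1$, and we extend
covectors on $V_i$ by zero to $V$. Let $\Lambda$ act on $V_i$ by $\lambda_i$. We
call $(X,Y,v,w)$ a \emph{quadruple} if
\begin{equation}\label{rel}
XY-YX+vw=\Lambda .
\end{equation}
These are the deformed preprojective relations on the cycle. The relation at
$\infty$, namely $wv=\lambda\cdot\alpha$, follows by taking the trace.

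Let $\M^\lambda(\alpha)$ be the set of quadruples up to graded isomorphism. The
quiver variety $\mathfrak{M}^\tau(Q_m,\beta)$ is the affine quotient of the variety
of quadruples by $\prod_i\mathrm{GL}(V_i)$, so $\M^\lambda(\alpha)$ maps onto it.
It therefore suffices to prove our theorems for $\M^\lambda(\alpha)$, which we
assume nonempty. The case $\alpha=(n,\dots,n)$ is the \emph{Calogero-Moser space}
of $Q_m$.

Throughout, $\lambda$ is \emph{generic}, that is, orthogonal to no root of the
affine root system $\tilde A_{m-1}$. Explicitly,
\begin{equation}\label{gen}
\lambda_i+\lambda_{i+1}+\dots+\lambda_{i+N-1}\ne0\qquad(i\in\Z/m\Z,\ N\ge1).
\end{equation}
In particular $\kappa:=\lambda_0+\dots+\lambda_{m-1}\neq0$. Let $\Lambda_N$ act on
$V_i$ by the scalar in \eqref{gen}, so that $\Lambda_{km}=k\kappa$. From
\eqref{rel} and the Leibniz rule we get
\begin{equation}\label{comm}
[X,Y^N]=Y^{N-1}\Lambda_N-\sum_{j+l=N-1}Y^j\,vw\,Y^l .
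\end{equation}

\section{Group action on quiver varieties}\label{sec3}

Put $\Pm=z^{m-1}\C[z^m]$. In $\C\bar Q_m$ let $x=\sum_i a_i$ and $y=\sum_i a_i^*$,
summed over the cycle, so that $\omega=[x,y]+[a_\infty,a_\infty^*]$. Let $e_i$ be
the trivial paths. For $q\in\Pm$, each of the substitutions
\[
\psi_q:a_i\mapsto a_i+e_i\,q(y),\qquad \phi_q:a_i^*\mapsto a_i^*+q(x)\,e_i
\qquad(i\in\Z/m\Z),
\]
with the other generators fixed, is an automorphism preserving $\omega$. They form
the groups $\Psi$ and $\Phi$, and they act on quadruples by
\[
\psi_q(X,Y,v,w)=(X+q(Y),Y,v,w),\qquad \phi_q(X,Y,v,w)=(X,Y+q(X),v,w).
\]

Replacing $(X,Y)$ by $(Y,-X)$ and renumbering $V_i$ as $V_{-i}$ preserves
\eqref{rel} and \eqref{gen} and interchanges $\Psi$ and $\Phi$. Thus each statement
of Section~\ref{sec5} has a \emph{mirror}, in which $X$ and $Y$ trade places.

\section{Equivariance of reflections}\label{sec4}

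\subsection{Reflection functors}
We recall the construction of \cite{CBH}. Let $m\ge2$ and fix $i\in\Z/m\Z$. Put
$T=V_{i+1}\oplus V_{i-1}\oplus\C$ and
\[
\mu=\begin{pmatrix}Y_i\\ X_{i-1}\\ w\end{pmatrix}:V_i\to T,\qquad
\pi=\begin{pmatrix}X_i&-Y_{i-1}&v\end{pmatrix}:T\to V_i ,
\]
omitting the third summand and the entries $v,w$ if $i\ne0$. On $V_i$, relation
\eqref{rel} says $\pi\mu=\lambda_i$. Since $\lambda_i\ne0$, to give $(V_i,\mu,\pi)$
up to isomorphism is the same as to give the operator
\[
\Theta=\mu\pi=
\begin{pmatrix}
Y_iX_i&-Y_iY_{i-1}&Y_iv\\
X_{i-1}X_i&-X_{i-1}Y_{i-1}&X_{i-1}v\\
wX_i&-wY_{i-1}&wv
\end{pmatrix}
\]
on $T$, subject to $\Theta^2=\lambda_i\Theta$. Indeed, one recovers $V_i$ as
$\im\Theta$, with $\mu$ the inclusion and $\pi=\Theta$.

The \emph{reflection} $\mathcal{R}_i$ replaces $\Theta$ by
$\Theta'=\Theta-\lambda_i$, and keeps all spaces and maps away from the vertex $i$.
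We have $\Theta'^2=-\lambda_i\Theta'$ and $\rk\Theta'=\dim T-\alpha_i$. The relations
at the other vertices involve $\Theta$ only through its diagonal blocks. Hence we
obtain a map
\[
\mathcal{R}_i:\M^\lambda(\alpha)\to\M^{\lambda'}(\alpha'),\qquad
\alpha_i'=\alpha_{i-1}+\alpha_{i+1}+\delta_{i0}-\alpha_i,\quad
\alpha'_j=\alpha_j\ \ (j\ne i),
\]
where $\lambda'$ arises from $\lambda$ by negating $\lambda_i$ and adding
$\lambda_i$ to each neighbor (twice to the single neighbor if $m=2$). The passage
from $\lambda$ to $\lambda'$ is dual to a simple reflection, which permutes the
roots, so $\lambda'$ is generic. Reflecting twice restores $\Theta$, so
$\mathcal{R}_i$ is bijective.

\subsection{$G_m$-equivariance}
\begin{proof}[Proof of Theorem~\ref{equiv}]
Consider $\phi_q$, and write $q(z)=zh(z)$, which is possible as $m\ge2$. The
operator $h(X)$ restricts to a map $S:V_{i-1}\to V_{i+1}$, and $\phi_q$ adds
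$SX_{i-1}$ to $Y_i$ and $X_iS$ to $Y_{i-1}$. Regard $S$ as an operator on $T$ from
the second summand to the first, and put $g=1+S$. Then $\phi_q$ replaces $\mu$ by
$g\mu$ and $\pi$ by $\pi g^{-1}$. So its effect is
\[
\Theta\mapsto g\Theta g^{-1},\qquad Y_j\mapsto Y_j+q(X)|_{V_j}\quad(j\ne i-1,i).
\]
Both $S$ and these maps $q(X)|_{V_j}$ are combinations of paths in $X$ with neither
end at $i$. Such a path involves $\Theta$ only through the off-diagonal block
$X_{i-1}X_i$, so $\mathcal{R}_i$ does not change it. Since
$g(\Theta-\lambda_i)g^{-1}=g\Theta g^{-1}-\lambda_i$, the maps $\phi_q$ and
$\mathcal{R}_i$ commute.

For $\psi_q$ the argument is the same, with $S=h(Y):V_{i+1}\to V_{i-1}$ acting from
the first summand to the second, and with the block $-Y_iY_{i-1}$.
\end{proof}

\begin{proposition}\label{red}
For $m\geq2$, some sequence of reflections takes $\alpha$ to a vector
$(n,\dots,n)$.
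\end{proposition}

\begin{proof}
Reflect until $\sum_i\alpha_i$ can no longer be decreased. Then
$\alpha_{i-1}+\alpha_{i+1}+\delta_{i0}\ge2\alpha_i$ for all $i$. For the integers
$d_i=\alpha_{i+1}-\alpha_i$ this reads
\[
d_0\le d_1\le\dots\le d_{m-1}\le d_0+1 .
\]
So the $d_i$ cannot take both signs. As their sum is zero, they all vanish.
\end{proof}

Theorem~\ref{equiv} and Proposition~\ref{red} reduce Theorem~\ref{main} to
Theorem~\ref{CM}. For $m=1$ no reduction is needed.

\section{Proof of Theorem~\ref{main}}\label{sec5}

From now on $\alpha=(n,\dots,n)$ with $n\ge1$, the case $n=0$ being trivial.

\subsection{Kernel vectors}

\begin{lemma}\label{key}
Let $\xi\in V_{i+1}$ and $\eta\in V_i^*$ be nonzero, with $X\xi=0$ and $\eta X=0$.
Then $\eta\,Y^{km-1}\xi\ne0$ for some $k\ge1$.
\end{lemma}

\begin{proof}
Suppose that $wY^l\xi=0$ for all $l\ge0$. By \eqref{comm} and \eqref{gen},
$XY^N\xi$ equals $Y^{N-1}\xi$ times a nonzero scalar, for every $N\ge1$. Then
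$X^NY^N\xi\ne0=X^{N+1}Y^N\xi$ for every $N$, which is impossible once
$N\ge\dim V$. So there is a least $s\ge 0$ with $wY^s\xi\ne0$. The same argument,
applied to the covectors $\eta Y^N$, gives a least $r\ge0$ with $\eta Y^rv\ne0$.

The grading forces $r\equiv i$ and $s\equiv-i-1$ modulo $m$, so $r+s+1=km$ for
some $k\ge1$. Evaluate \eqref{comm} with $N=km$ between $\eta$ and $\xi$. The left
side vanishes, and by minimality only the term $(j,l)=(r,s)$ of the sum survives.
Thus
\[
k\kappa\;\eta\,Y^{km-1}\xi=(\eta Y^rv)(wY^s\xi)\ne0. \qedhere
\]
\end{proof}

We combine this with a standard fact about matrices.

\begin{lemma}\label{rank}
Let $A(t)=A+tB+O(t^2)$. If $A\xi=0$, $\eta A=0$ and $\eta B\xi\ne0$, then
$\rk A(t)>\rk A$ for small $t\ne0$.
\end{lemma}

\begin{proof}
Choose bases of the source and the target in which $A=\mathrm{diag}(I_r,0)$, while
$\xi$ and $\eta$ are the $(r+1)$st basis vector and coordinate. The upper left
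minor of $A(t)$ of size $r+1$ is then $t\,\eta B\xi+O(t^2)$.
\end{proof}

\begin{proposition}\label{inv}
For any quadruple there is $q\in\Pm$ such that $X+q(Y)$ is invertible.
\end{proposition}

\begin{proof}
Replace $X$ by an operator $X+q(Y)$ of maximal rank. If it is singular, then so is
one of the square blocks $X_i$, which provides $\xi$ and $\eta$ as in
Lemma~\ref{key}. By Lemma~\ref{rank}, some $X+tY^{km-1}$ has larger rank, a
contradiction.
\end{proof}

\begin{proposition}[Shiota's lemma]\label{shiota}
If $m=1$, there is a polynomial $q$ such that $X+q(Y)$ has simple spectrum.
\end{proposition}

\begin{proof}
Replace $X$ by an operator $X+q(Y)$ with as many distinct eigenvalues $b$ as
possible and, subject to this, with $\sum_b\rk(X-b)$ maximal. Suppose that $c$ is a
multiple eigenvalue. Triangularize $X$ with $c$ in the first and last diagonal
places. The first basis vector $\xi$ and the last coordinate $\eta$ satisfy
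\[
(X-c)\xi=0,\qquad \eta(X-c)=0,\qquad \eta\xi=0 .
\]
Lemma~\ref{key}, applied to the quadruple $(X-c,Y,v,w)$, gives a power $B$ of $Y$
with $\eta B\xi\ne0$.

By the first maximality condition, for small $t$ the operator $X+tB$ has just one
distinct eigenvalue $b(t)$ near each $b$. It is holomorphic in $t$, being the mean
of the eigenvalues in a small disc about $b$. By semicontinuity,
$\rk(X+tB-b(t))\ge\rk(X-b)$. For $b=c$ and $t\neq0$ the inequality is strict by
Lemma~\ref{rank}, because $\eta(B-c'(0))\xi=\eta B\xi\ne0$. This contradicts the
second maximality condition.
\end{proof}

\subsection{Regular operators}
Call an operator \emph{regular} if it is invertible and has simple spectrum. Let
$\zeta=e^{2\pi\sqrt{-1}/m}$, and let $\gamma$ act on $V_i$ by $\zeta^i$.
Conjugation by $\gamma$ multiplies $Y$ by $\zeta$, and it multiplies $X$ and every
$q(Y)$, $q\in\Pm$, by $\zeta^{-1}$.

Suppose that $Y$ is invertible. Let $V=\bigoplus_cV^c$ be its decomposition into
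generalized eigenspaces, with projections $P_c$, and write $A^c=P_cA|_{V^c}$ for
any operator $A$. We have $\gamma V^c=V^{c/\zeta}$. Choose representatives
$c_1,c_2,\dots$ of the eigenvalues modulo powers of $\zeta$.

\begin{lemma}\label{blocks}
Let $Y$ be invertible.
\begin{enumerate}
\item[(i)] For each eigenvalue $c$, $(X^c,Y^c,P_cv,w|_{V^c})$ is a quadruple for the
quiver $Q_1$, with parameter $\kappa/m\ne0$.
\item[(ii)] Given polynomials $f_j$, there is $q\in\Pm$ with $q(Y)=f_j(Y)$ on
$V^{c_j}$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The operator $\Lambda$ is a linear combination of $1,\gamma,\dots,\gamma^{m-1}$
with constant term $\kappa/m$. Since $c\ne0$, we have $P_c\gamma^kP_c=0$ for
$0<k<m$, so $\Lambda^c=\kappa/m$. Now multiply \eqref{rel} on both sides by $P_c$,
which commutes with $Y$.

(ii) At each $c_j$ the function $z^{m-1}$ is nonzero and $z^m$ is a local
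coordinate, and the values $c_j^m$ are distinct. By Hermite interpolation, some
$z^{m-1}h(z^m)$ agrees with $f_j$ to order $\dim V$ at $c_j$ for all $j$.
\end{proof}

\begin{proposition}\label{reg}
If $Y$ is invertible, there is $q\in\Pm$ such that $X+q(Y)$ is regular.
\end{proposition}

\begin{proof}
By Lemma~\ref{blocks} and Proposition~\ref{shiota}, there are $q_0,q_1\in\Pm$ such
that the operators $A=X+q_0(Y)$ and $D=q_1(Y)$ have the following properties for
$c=c_1,c_2,\dots$: the block $A^c$ has simple spectrum, and $D$ acts on $V^c$ by the
scalar $1/c$. Conjugation by $\gamma$ extends both properties to every eigenvalue
$c$ of $Y$.

Fix $c$. As a polynomial in $t$, the determinant $\det(A+tD-t/c-z)$ has degree
$\dim V-\dim V^c$, and its leading coefficient is a nonzero constant times
$\det(A^c-z)$. Hence, for every eigenvalue $b$ of $A^c$, the operator $A+tD$ has an
eigenvalue $t/c+b+o(1)$ as $t\to\infty$. There are $\dim V$ pairs $(c,b)$, and for
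large $t$ these eigenvalues are distinct and nonzero. Take $q=q_0+tq_1$.
\end{proof}

\subsection{Transitivity}
If $A$ is an operator on $V$ of degree $\pm1$, then $A$ is conjugate to $\zeta A$.
So its characteristic polynomial is $f(z^m)$, with $f$ monic of degree $n$. By
Newton's identities, the entries of
\[
\chi(A)=(\Tr A^m,\Tr A^{2m},\dots,\Tr A^{nm})\in\C^n
\]
are coordinates on the affine space of such $f$. The operator $A$ is regular exactly
when $f$ has distinct nonzero roots, that is, when $\chi(A)$ lies in a certain
nonempty Zariski open set $U\subset\C^n$.

\begin{lemma}\label{fiber}
Let $(X,Y,v,w)$ be a quadruple with $Y$ regular.
\begin{enumerate}
\item[(i)] The set $\{\chi(X+q(Y)):q\in\Pm\}$ contains a nonempty Zariski open
subset of $\C^n$.
\item[(ii)] Every quadruple $(X',Y',v',w')$ with $\chi(Y')=\chi(Y)$ is isomorphic to
$(X+q(Y),Y,v,w)$ for some $q\in\Pm$.
\end{enumerate}
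\end{lemma}

\begin{proof}
(i) In an eigenbasis of $Y$, the matrix $q(Y)$ is diagonal with entries
$\zeta^lu_j$ ($0\le l<m$, $1\le j\le n$). Here the numbers $u_j=q(c_j)$ are
arbitrary, by Lemma~\ref{blocks}(ii). Therefore
\[
\Tr(X+q(Y))^{km}=m\,(u_1^{km}+\dots+u_n^{km})+\text{terms of lower degree in }u .
\]
For $k=1,\dots,n$ the leading forms are algebraically independent, hence so are the
polynomials. Thus $u\mapsto\chi(X+q(Y))$ is a dominant map $\C^n\to\C^n$.

(ii) Each $V^c$ is a line, so Lemma~\ref{blocks}(i) gives $wP_cv=\kappa/m\neq0$.
Consequently $v$ is a cyclic vector for $Y$, and $wY^jv=(\kappa/m)\Tr Y^j$ for all
$j\geq0$. The same holds for the second quadruple, and $Y$ and $Y'$ have the same
characteristic polynomial. So $Y^jv\mapsto Y'^jv'$ $(0\le j<mn)$ is a graded
isomorphism carrying $(Y,v,w)$ to $(Y',v',w')$. After this identification,
\eqref{rel} shows that $X'-X$ commutes with $Y$, and so is a polynomial in $Y$. As
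$X'-X$ has degree $-1$, we may discard the monomials that are not in $\Pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{CM}]
Take two quadruples, and move each of them in three steps.
\begin{enumerate}
\item By Proposition~\ref{inv}, an element of $\Psi$ makes $X$ invertible.
\item By the mirror of Proposition~\ref{reg}, an element of $\Phi$ then makes $Y$
regular.
\item Nonempty Zariski open subsets of $\C^n$ meet. So, by Lemma~\ref{fiber}(i),
elements of $\Psi$ give the two quadruples the same value of $\chi(X)$, and this
value can be taken in $U$.
\end{enumerate}
By the mirror of Lemma~\ref{fiber}(ii), the two resulting points of
$\M^\lambda(\alpha)$ differ by an element of $\Phi$. The original points therefore
differ by an element of $\Psi\Phi\Psi\cdot\Phi\cdot\Psi\Phi\Psi$. This proves
Theorem~\ref{CM}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
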